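\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\bb}{\mathrm{b}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\hh}{\mathrm{h}}
\newcommand{\chit}{\chi_{\mathrm{top}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\oAut}{\overline{\operatorname{Aut}}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\GL}{\operatorname{GL}}
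\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[Automorphism groups of compact complex manifolds]
{Automorphism groups of simply connected threefolds and of manifolds
with non-zero higher Chern numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a compact complex manifold has Jordan automorphism group
if one of its higher Chern numbers is non-zero, or if it is a threefold
with vanishing first Betti number.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The automorphism group of a compact complex manifold is a Lie group, but
outside the K\"ahler setting there is no general way to control its group
of connected components. It is not even known whether its finite subgroups
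behave like finite groups of matrices, in the following sense.

\begin{definition}[{\cite[Definition~2.1]{Popov11}}]
A group $\Gamma$ is \emph{Jordan} if each of its finite subgroups contains
a normal abelian subgroup whose index is bounded in terms of $\Gamma$ alone.
\end{definition}

Connected Lie groups are Jordan, see~\cite{Popov18}.
Yu.\,Prokhorov and C.\,Shramov established this property for automorphism
groups of Inoue and primary Kodaira surfaces in~\cite{PS20}, and of all
compact complex surfaces in~\cite{PS21}. In higher dimensions it is known
for projective varieties~\cite{MZ}, K\"ahler manifolds~\cite{Kim}, and
Fujiki's class~$\mathcal C$~\cite{MPZ}. It is also known for Hopf
manifolds~\cite{Savelyeva}, parallelizable manifolds~\cite{Golota},
Bogomolov--Guan manifolds~\cite{BKKY}, and manifolds of large Kodaira
dimension~\cite{Loginov}. These results rely on positivity or on a
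description of the manifold. On the topological side, I.\,Mundet i Riera
showed that the whole diffeomorphism group is Jordan if the Euler
characteristic is non-zero~\cite{Mundet19}, or if some product of classes of
degree one is a non-zero class of top degree~\cite{Mundet10}. However, the
diffeomorphism groups of $T^2\times S^2$ and $T^2\times\PP^2$ are not Jordan,
see~\cite[\S2]{CPS}.

The main question of the subject is whether every compact complex manifold
has Jordan automorphism group, see~\cite{Savelyeva} and the
survey~\cite{LMZ}. We answer it for two large classes of manifolds, for which
neither positivity nor a classification is available.
By a \emph{higher Chern number} of $X$ we mean a number
\[
\int_X x_1\cdots x_k\cdot \cc_{i_1}(X)\cdots\cc_{i_s}(X),
\qquad x_j\in H^1(X,\ZZ),\quad k,s\geq 0.
\]

\begin{theorem}\label{theorem:Chern}
Let $X$ be a compact complex manifold of arbitrary dimension.
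The group $\Aut(X)$ is Jordan in each of the following cases:
\begin{enumerate}
\item some higher Chern number of $X$ is non-zero;
\item $\bb_1(X)=2\hh^{0,1}(X)$, and some product of classes of degree one,
Chern classes of $X$, and first Chern classes of holomorphic line bundles
has non-zero integral.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{theorem:threefold}
Let $X$ be a compact complex threefold with $\bb_1(X)=0$, for instance a
simply connected one. Then the group $\Aut(X)$ is Jordan.
\end{theorem}

Condition~(i) is preserved by arbitrary deformations of the complex
structure. It holds for every complex structure on $T^k\times N$, where $N$
is a closed oriented manifold with a non-zero Pontryagin number; this includes
$T^2\times\PP^2$. For automorphism groups of complex manifolds,
Theorem~\ref{theorem:Chern} contains both topological criteria quoted above,
as well as the projective case. We do not settle the general question.
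In particular, the surfaces of~\cite{PS20} are not covered by
Theorem~\ref{theorem:Chern}, and the two-dimensional case is used in the proof
of Theorem~\ref{theorem:threefold}.

Both proofs start from the theorem of B.\,Csik\'os, L.\,Pyber, and
E.\,Szab\'o~\cite{CPS}, which lets us reduce to groups of Heisenberg type.
Such a group has no faithful representations of small dimension. Hence some
non-trivial element acts trivially on the Dolbeault cohomology of many natural
bundles at once, and the index theorem turns this into the vanishing of higher
Chern numbers. Detecting classes of degree one by families of flat line bundles
is an idea of G.\,Lusztig~\cite{Lusztig}. For threefolds we use Poincar\'e
duality on quotients instead. The closest earlier work here is the study of
real four-manifolds by I.\,Mundet i Riera and C.\,S\'aez-Calvo~\cite{MS}, which
also makes use of an equivariant index theorem. We borrow the action of a
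normalizer on the Borel spectral sequence from~\cite{CPS}, and the passage to
normal bundles from~\cite{Mundet19} and~\cite{MPZ}.

The paper is organized as follows. In~\S\ref{section:prelim} we recall known
results. In~\S\ref{section:pairs} and~\S\ref{section:Borel} we prove the
group-theoretic and cohomological statements that we need.
Theorem~\ref{theorem:Chern} is proved in~\S\ref{section:Chern}. Threefolds are
treated in~\S\ref{section:divisors} and~\S\ref{section:no-divisors}, and
Theorem~\ref{theorem:threefold} is the union of Lemma~\ref{lemma:divisors} and
Corollary~\ref{corollary:no-divisors}.

\smallskip
\textbf{Notation.}
Manifolds are connected, although fixed loci need not be. Homology and
cohomology have integer coefficients unless indicated otherwise. We write
$\oAut(X)$ for the kernel of the action of $\Aut(X)$ on $H^*(X)$, and put
$B(X)=\max_p\dim H^*(X,\FF_p)$. The order of an element $g$ is denoted by
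$|g|$, and $[a,b]=aba^{-1}b^{-1}$. A quantity is \emph{bounded} if it has an
upper bound that does not depend on the finite group under consideration.

\section{Preliminaries}
\label{section:prelim}

By Minkowski's theorem, finite subgroups of the automorphism group of a
finitely generated abelian group have bounded order. Thus a subgroup
$\Gamma\subset\Aut(X)$ is Jordan if and only if $\Gamma\cap\oAut(X)$ is.
We will also use without comment that a finite group of automorphisms can be
linearized near a fixed point, and so acts faithfully on the tangent space.

\begin{theorem}\label{theorem:topology}
Let $M$ be a closed smooth manifold.
\begin{enumerate}
\item Every finite subgroup of $\Diff(M)$ has a nilpotent subgroup of index
bounded in terms of $M$ \cite[Theorem~1.3]{CPS}.
\item There is $r=r(M)$ such that every finite abelian subgroup of $\Diff(M)$
is generated by $r$ elements \cite[Theorem~2.5]{MannSu}.
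\item If a finite $p$-group $G$ acts smoothly on $M$, then
$\dim H^*(M^G,\FF_p)\leq\dim H^*(M,\FF_p)$ \cite[Chapter~III]{Bredon}.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{theorem:known}
The following groups are Jordan:
\begin{enumerate}
\item $\Aut(X)$ for a compact K\"ahler or Moishezon manifold $X$
\cite{Kim,MPZ};
\item $\Aut(S)$ for a compact complex surface $S$ \cite{PS20,PS21};
\item $\Diff(M)$ for a closed oriented two-manifold $M$ \cite{Mundet10}, and
for a closed oriented four-manifold $M$ with $\chit(M)\neq 0$ or $\bb_2(M)=0$
\cite[Theorem~1.5]{MS}.
\end{enumerate}
\end{theorem}

The next two facts are standard.

\begin{lemma}\label{lemma:orbit}
A finite $p$-group acting smoothly on a closed manifold $M$ with
$\chit(M)\neq0$ has an orbit of length at most $|\chit(M)|$.
\end{lemma}
\begin{proof}
Choose an invariant triangulation. Then $\chit(M)$ is a signed sum of the
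lengths of the orbits of barycenters. These lengths are powers of $p$, so the
smallest of them divides $\chit(M)$.
\end{proof}

\begin{lemma}\label{lemma:det}
Let $a,b\in\GL_m(\CC)$, and suppose that $c=[a,b]$ commutes with $a$ and $b$.
Then every eigenvalue of $c$ is a root of unity of order at most $m$.
\end{lemma}
\begin{proof}
An eigenspace of $c$ is preserved by $a$ and $b$, so the determinant of $c$ on
it equals~$1$.
\end{proof}

\section{Heisenberg pairs}
\label{section:pairs}

\begin{definition}
Two elements $a,b$ of a group form a \emph{Heisenberg pair} if
$G=\gen{a,b}$ is a finite $p$-group for some prime $p$, and $c=[a,b]$ is
central in $G$. The \emph{level} of the pair is $n=|c|$. The pair is
\emph{split} if $\gen b\cap\gen c=\{1\}$.
\end{definition}

We keep the letters $p$, $c$, and $n$ for the pair under consideration, and for
$n>1$ we put $z=c^{n/p}$. One has $[G,G]=\gen c$ and $[a^i,b^j]=c^{ij}$.
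In particular, $b^j$ is central in $G$ if and only if $n$ divides $j$, and every
generating pair of $G$ is a Heisenberg pair of level $n$. A subgroup of index
$i$ in a $p$-group contains all $i$-th powers. Hence a subgroup of index $i$ in
$G$ contains the pair $(a^i,b^i)$, whose level is at least $n/i^2$. So, in order
to bound $n$, we may replace $a$ and $b$ by bounded powers.

\begin{lemma}\label{lemma:criterion}
Let $M$ be a closed smooth manifold. A subgroup $\Gamma\subset\Diff(M)$ is
Jordan if and only if the levels of Heisenberg pairs in $\Gamma$ are bounded.
\end{lemma}
\begin{proof}
The condition is necessary by the above remarks. Suppose that all levels are at
most $N$. By Theorem~\ref{theorem:topology}(i) it is enough to find an abelian
subgroup of bounded index in every finite nilpotent subgroup of $\Gamma$. Such a
group is the product of its Sylow subgroups. If a $p$-group $P$ is not abelian,
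then a non-central element of its second center belongs to a Heisenberg pair of
level at least $p$. Thus the Sylow subgroups with $p>N$ are abelian, and it
remains to consider a single $p$-group $P\subset\Gamma$ with $p\leq N$.

Let $A$ be a maximal normal abelian subgroup of $P$. It is its own centralizer,
so $P/A$ embeds into the group of units of $R=\operatorname{End}(A)$.
By Theorem~\ref{theorem:topology}(ii) the additive group of $R$ is generated by
$r^2$ elements. Hence $H=(P/A)\cap(1+p^2R)$ has index at most $p^{2r^2}$
in~$P/A$.

Let $g\in P$ act on $A$ as $1+s\in H$, and let $p^m$ be the additive order of
$s$. Put $j=\lceil m/2\rceil$. The binomial formula and induction on $j$ give
\[
(1+s)^{p^j}=1+s',\qquad s'=p^jsu,
\]
where $u$ is a unit commuting with $s$. Thus $s'^2=0$, and $s'$ has additive
order $p^{m-j}$. Choose $x\in A$ such that $s'(x)$ has order $p^{m-j}$. Then
$(g^{p^j},x)$ is a Heisenberg pair with commutator $s'(x)$. Therefore
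$p^{m-j}\leq N$, and so $p^m\leq N^3$. There are at most $N^{3r^2}$ such
elements $s$. We conclude that $[P:A]\leq N^{5r^2}$.
\end{proof}

\begin{lemma}\label{lemma:split}
The group $G$ generated by a Heisenberg pair of level $n$ contains a split pair
of level at least $n/2$.
\end{lemma}
\begin{proof}
We may assume that $n>1$. Choose generators $a,b$ of $G$ with $|a|+|b|$ minimal
and $|a|\geq|b|$. If $z\notin\gen b$ or $z\notin\gen a$, then $(a,b)$ or $(b,a)$
is split. Otherwise put $m=|b|/p$. The element $b^m$ generates $\gen z$, so $n$
divides $m$, and $b^m=a^{km}$ for some $k$. Then
\[
(ba^{-k})^m=c^{\pm km(m-1)/2}.
\]
This element is non-trivial by minimality, which is possible only if $p=2$ and
$m=n$. In this case $(b^2c)^{n/2}=z^2=1$. The pair $(a,b^2c)$ has level $n/2$,
and no non-trivial power of $b^2c$ commutes with $a$. Hence this pair is split.
\end{proof}

\section{Equivariant cohomology}
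\label{section:Borel}

In this section $X$ is a compact complex manifold with $\bb_1(X)=0$, and $t$ is
a positive integer that annihilates the torsion of $H^*(X)$, and thus also of
$H_*(X)$. For a finite group $A$ acting on $X$, we denote by $H_A^*(X)$ and
$H^A_*(X)$ the cohomology and homology of the Borel construction.

\begin{lemma}\label{lemma:Borel}
Let $A\subset\oAut(X)$ be a finite subgroup.
\begin{enumerate}
\item Let $h\in\oAut(X)$ normalize $A$. If $q\in H^4(A)$ maps to zero in
$H^4_A(X)$, then $t(h^*q-q)=0$.
\item Every torsion element in the kernel of $H_2^A(X)\to H_2(A)$ is
annihilated by $t^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The element $h$ acts on the spectral sequence
\[
E_2^{i,j}=H^i(A,H^j(X))\Longrightarrow H_A^{i+j}(X).
\]
Consider the differentials that arrive at $E^{4,0}$. The differential $d_2$
vanishes because $H^1(X)=0$. The source of $d_3$ is a subquotient of
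$\operatorname{Hom}(A,H^2(X))$, so it is annihilated by $t$. The source of $d_4$
is a subgroup of $H^3(X)$, on which $h$ acts trivially. The class of $q$ lies in
the image of $d_4$. Hence $h^*q-q$ lies in the image of $d_3$, which gives~(i).

By Poincar\'e duality $A$ acts trivially on $H_*(X)$. In the homology spectral
sequence, the kernel in~(ii) has a subgroup $E^\infty_{0,2}$ with quotient
$E^\infty_{1,1}$. The first is a quotient of $H_2(X)$ by a finite subgroup, so
its torsion is annihilated by $t$. The second is a subquotient of
$H_1(A,H_1(X))$, and is annihilated by $t$ since $H_1(X)$ is finite.
This gives~(ii).
\end{proof}

We will mostly apply this lemma as follows. Let $(a,b)$ be a split pair of level
$n$. Put $M=|b|$ and
\[
A=\gen b\times\gen c\cong\ZZ/M\times\ZZ/n.
\]
Then $n$ divides $M$, and conjugation by $a$ sends $b$ to $cb$ and fixes $c$.
It acts trivially on $H_2(A)=\Lambda^2A\cong\ZZ/n$. Define elements of
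$H^2(A)=\operatorname{Hom}(A,\QQ/\ZZ)$ by
\[
v(b)=\tfrac1M,\quad v(c)=0,\qquad e(b)=0,\quad e(c)=\tfrac1n,\qquad
w=\tfrac Mn\,v.
\]
Then $a^*v=v$ and $a^*e=e+w$. The class $a^*(ev)-ev=wv$ has order exactly $n$,
as one sees by restricting it to $\gen b$. Thus Lemma~\ref{lemma:Borel}(i)
implies the following.

\begin{corollary}\label{corollary:ev}
Let $(a,b)$ be a split pair in $\oAut(X)$. If $k\cdot ev$ maps to zero in
$H^4_A(X)$, then $n$ divides $tk$.
\end{corollary}

\section{Higher Chern numbers}
\label{section:Chern}

In this section we prove Theorem~\ref{theorem:Chern}.

Let $X$ be a compact complex manifold of dimension $d$. Let $\Lambda$ be the
quotient of $H_1(X)$ by its torsion, and let $\tilde X\to X$ be the
corresponding cover. Every point $\lambda$ of the compact torus
$\Theta=\operatorname{Hom}(\Lambda,\mathrm U(1))$ defines a flat holomorphic
line bundle $L_\lambda$ on $X$. These bundles form a smooth line bundle
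$\mathscr P$ on $X\times\Theta$. Rationally one has
$\cc_1(\mathscr P)=\sum y_i\otimes\eta_i$, where $\{y_i\}$ and $\{\eta_i\}$ are
bases of $H^1(X)$ and $H^1(\Theta)$.

\begin{lemma}\label{lemma:trivial-action}
Let $(a,b)$ be a Heisenberg pair of level $n>1$ in $\oAut(X)$, and put
$G=\gen{a,b}$. The action of $\gen z$ on $X$ has a lift to $\mathscr P$ with
the following property. If $W$ is a $G$-equivariant holomorphic vector bundle,
then $z$ acts trivially on every space $H^q(X,W\otimes L_\lambda)$ of dimension
less than $n$.
\end{lemma}
\begin{proof}
The lifts of the elements of $G$ to $\tilde X$ form a central extension
$\tilde G$ of $G$ by $\Lambda$. Its commutator subgroup is finite by Schur's
theorem. Since $\Lambda$ has no torsion, this subgroup maps isomorphically onto
$\gen c$. Therefore, the commutator $\tilde c$ of lifts of $a$ and $b$ is
central in $\tilde G$ and has order $n$. We let $z$ act through
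$\tilde c^{\,n/p}$.

The whole group $\tilde G$ acts on $\mathscr P$, and on each space
$H^q(X,W\otimes L_\lambda)$. If such a space has dimension less than $n$, then
by Lemma~\ref{lemma:det} the orders of the eigenvalues of $\tilde c$ on it are
proper divisors of $n$. So they divide $n/p$.
\end{proof}

\begin{theorem}\label{theorem:bundles}
Let $\Gamma\subset\Aut(X)$ be a subgroup, and let $V_1,\ldots,V_s$ be
$\Gamma$-equivariant holomorphic vector bundles. Suppose that
\[
I=\int_X x_1\cdots x_k\cdot\cc_{i_1}(V_1)\cdots\cc_{i_s}(V_s)\neq0
\]
for some $x_j\in H^1(X)$ and some indices $i_j$. Then $\Gamma$ is Jordan.
\end{theorem}
\begin{proof}
We may assume that $\Gamma\subset\oAut(X)$. Let $V$ be a vector bundle with
Chern roots $\xi_l$. The $i$-th elementary symmetric function of the classes
$\exp(\xi_l)-1$ is the Chern character of an integral combination of exterior
powers of $V$. Taking products, we obtain $\Gamma$-equivariant holomorphic
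bundles $E'$ and $E''$ such that $E=E'-E''$ satisfies
\[
\ch(E)=\cc_{i_1}(V_1)\cdots\cc_{i_s}(V_s)+(\text{terms of higher degree}).
\]
Let $T$ be the holomorphic tangent bundle. Consider the finite set $\mathcal W$
of bundles $E'\otimes T^{\otimes j}$ and $E''\otimes T^{\otimes j}$ with
$0\leq j\leq dB(X)$. By semicontinuity and compactness of $\Theta$, there is a
constant $D$ such that
\[
\dim H^q(X,W\otimes L_\lambda)\leq D
\]
for all $q$, all $W\in\mathcal W$, and all $\lambda\in\Theta$.
By Lemma~\ref{lemma:criterion} it is enough to show that $\Gamma$ contains no
Heisenberg pair of level $n>D$.

Suppose that it does. Put $C=\gen z$, and let $C$ act on $\mathscr P$ as in
Lemma~\ref{lemma:trivial-action}. Choose $C$-invariant metrics. The index of the
family of Dolbeault operators $\bar\partial+\bar\partial^*$ twisted by the
bundles $L_\lambda$ defines a homomorphism of $R(C)$-modules
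\[
\Ind\colon K_C(X)\longrightarrow K_C(\Theta)=K(\Theta)\otimes R(C).
\]
Denote by $\ind$ the non-equivariant index, with values in $K(\Theta)$.
From now on we tensor all these groups with $\CC$.
For $W\in\mathcal W$, the family of operators splits into isotypic parts.
By Lemma~\ref{lemma:trivial-action} and Hodge theory, the parts corresponding to
non-trivial characters of $C$ are invertible for every $\lambda$. Hence
\begin{equation}\label{eq:rigid}
\Ind(W)=\ind(W)\otimes1\quad\text{for all } W\in\mathcal W.
\end{equation}

Let $F_1,\ldots,F_m$ be the components of $X^z$. We have $m\leq B(X)$ by
Theorem~\ref{theorem:topology}(iii). Let $\tau_j$ be the trace of $z$ on the
fiber of $T$ at a point of $F_j$. Since $z$ acts on this fiber non-trivially
and has finite order, $\tau_j\neq d$. Put
\[
\Psi=\prod_{j=1}^m(T-\tau_j)^d\in K_C(X),
\]
so that $\Psi=1$ if $X^z$ is empty. Let $\varepsilon\in R(C)$ be the idempotent
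whose character is the characteristic function of $z$. The restriction of
$\varepsilon(T-\tau_j)$ to $F_j$ has the form $\alpha_j\otimes\varepsilon$,
where $\alpha_j\in K(F_j)$ has virtual rank zero. Since $\dim F_j<d$, one has
$\alpha_j^d=0$. Thus $\varepsilon\Psi$ restricts to zero on $X^z$. By the
localization theorem \cite[Proposition~4.1]{Segal}, the restriction
$\varepsilon K_C(X)\to\varepsilon K_C(X^z)$ is an isomorphism. Therefore
$\varepsilon\Psi=0$.

On the other hand, $\Psi E$ is a linear combination of elements of $\mathcal W$.
So~\eqref{eq:rigid} gives
\[
0=\Ind(\varepsilon\Psi E)=\ind(\Psi E)\otimes\varepsilon,
\]
that is, $\ind(\Psi E)=0$. By the index theorem for families~\cite{AS},
\[
\int_X\ch(\Psi)\ch(E)\Td(X)\exp\Bigl(\sum y_i\otimes\eta_i\Bigr)=0
\quad\text{in } H^*(\Theta,\CC).
\]
Comparing the coefficients of the monomials in the $\eta_i$, we see that the
class $\ch(\Psi)\ch(E)\Td(X)$ has zero integral against every product of classes
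of degree one. In particular,
\[
0=\int_X x_1\cdots x_k\cdot\ch(\Psi)\ch(E)\Td(X)
=I\cdot\prod_{j=1}^m(d-\tau_j)^d.
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:Chern}]
In case~(i) apply Theorem~\ref{theorem:bundles} with $V_j=T$.

Consider case~(ii). By polarization there are a holomorphic line bundle $L$, an
integer $k$, and a monomial $\beta$ in classes of degree one and Chern classes
of $X$, such that $\int_X\cc_1(L)^k\beta\neq0$. The map
$H^1(X,\RR)\to H^1(X,\OOO_X)$ is always injective, and now it is bijective.
Hence the component $P$ of the Picard group that contains $L$ is a compact
complex torus. The group $\Gamma=\oAut(X)$ acts on $P$, and acts faithfully on
\[
Z=X\times X\times P.
\]
Let $\mathscr L$ be a Poincar\'e bundle on $X\times P$, and put
$\mathscr M=\mathrm{pr}_{13}^*\mathscr L\otimes\mathrm{pr}_{23}^*\mathscr L^{-1}$.
For $\gamma\in\Gamma$ the bundles $\gamma^*\mathscr L$ and $\mathscr L$ differ by
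a pull-back from $P$, so $\gamma^*\mathscr M\cong\mathscr M$. The bundle
$\mathscr M$ is canonically trivial along $\Delta\times P$, where $\Delta$ is the
diagonal. Exactly one isomorphism $\gamma^*\mathscr M\cong\mathscr M$ respects
this trivialization. By uniqueness, these isomorphisms make $\mathscr M$ a
$\Gamma$-equivariant bundle.

The bundles $\mathrm{pr}_1^*T$ and $\mathrm{pr}_2^*T$ are equivariant as well,
and the class $\pi$ of a point of $P$ is a product of classes of degree one.
Since
\[
\int_Z\cc_1(\mathscr M)^{2k}\cdot\mathrm{pr}_1^*\beta\cdot
\mathrm{pr}_2^*\beta\cdot\mathrm{pr}_3^*\pi
=(-1)^k\binom{2k}{k}\Bigl(\int_X\cc_1(L)^k\beta\Bigr)^2\neq0,
\]
Theorem~\ref{theorem:bundles} applied to $Z$ shows that $\Gamma$ is Jordan.
\end{proof}

\section{Threefolds with divisors}
\label{section:divisors}

In this section we reduce Theorem~\ref{theorem:threefold} to threefolds that
contain no divisors.

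\begin{lemma}\label{lemma:line-bundle}
Let $N$ be a holomorphic line bundle on a compact complex surface $S$. Then the
group $\Aut(S,N)$ of automorphisms of the total space of $N$ that map fibers
linearly to fibers is Jordan.
\end{lemma}
\begin{proof}
This group acts faithfully on $\PP(N\oplus\OOO_S)$. If $S$ is K\"ahler, we apply
Theorem~\ref{theorem:known}(i). So assume that $S$ is not K\"ahler. Then the
intersection form is negative definite on real $(1,1)$-classes, see
\cite[\S\S IV.2--3]{BHPV}. Thus either $\cc_1(N)^2\neq0$, or $\cc_1(N)$ is
torsion.

We use Lemma~\ref{lemma:criterion}. Let $(a,b)$ be a Heisenberg pair. After
passing to bounded powers, we may assume by Theorem~\ref{theorem:known}(ii) that
the images of $a$ and $b$ in $\Aut(S)$ commute and lie in $\oAut(S)$. Then $c$
is multiplication by a root of unity $\zeta$ of order $n$.

If $\cc_1(N)^2\neq0$, then $\chi(N^{\otimes k})$ is a quadratic polynomial in
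$k$. So $H^q(S,N^{\otimes k})\neq0$ for some $q$ and some $k\in\{1,2,3\}$.
The element $c$ acts on this space by $\zeta^k$, and Lemma~\ref{lemma:det}
bounds~$n$.

If $k\cc_1(N)=0$ with $k>0$, choose a smooth trivialization of $N^{\otimes k}$.
The group $G=\gen{a,b}$ acts by functions $f_g\colon S\to\CC^*$ with
$f_{gh}=(f_g\circ h)f_h$. Their homotopy classes give a homomorphism
$G\to H^1(S)$, which is trivial because $G$ is finite. So each $f_g$ has a
logarithm. If $\nu$ is a $G$-invariant probability measure on $S$, then
$g\mapsto\exp\int_S\log f_g\,d\nu$ is a well-defined character of $G$. Its value
on the commutator $c$ is $\zeta^k$. Hence $n$ divides $k$.
\end{proof}

\begin{corollary}[{cf.~\cite[Theorem~1.1]{MPZ}}]\label{corollary:invariant}
Let $X$ be a compact complex threefold. Suppose that $\Aut(X)$ preserves a
non-empty proper closed analytic subset. Then $\Aut(X)$ is Jordan.
\end{corollary}
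\begin{proof}
Such a subset of minimal dimension is smooth. A subgroup $\Gamma$ of finite index
preserves one of its connected components. Blowing up this component, we obtain
a $\Gamma$-invariant smooth surface $S$ with normal bundle $N$. Every finite
subgroup of $\Gamma$ embeds into $\Aut(S,N)$.
\end{proof}

\begin{lemma}\label{lemma:divisors}
Let $X$ be a compact complex threefold with $\bb_1(X)=0$ that contains a prime
divisor. Then $\Aut(X)$ is Jordan.
\end{lemma}
\begin{proof}
By Corollary~\ref{corollary:invariant} we may assume that $X$ has no non-empty
proper closed analytic subsets invariant under $\Aut(X)$. A manifold of algebraic
dimension zero contains only finitely many prime divisors~\cite{Krasnov}, and
their union is invariant. So the algebraic dimension of $X$ is positive.
By Theorem~\ref{theorem:known}(i) we may assume that it equals $1$ or $2$.

Let $f\colon X\dashrightarrow V$ be the algebraic reduction. We take for $V$ the
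compact irreducible subspace of the Barlet space of $X$ whose general points are
the fibers of the reduction, see \cite[\S1]{Campana}. Then $\Aut(X)$ acts on $V$
biholomorphically, and $f$ is equivariant. The indeterminacy locus of $f$, the
preimage of the singular locus of $V$, and the critical locus of $f$ are
invariant, and hence are empty. So $f$ is a submersion with connected fibers onto
a smooth curve or surface. Its fibers are diffeomorphic to a fixed manifold $M$.
Moreover $\bb_1(V)=0$, and thus $\chit(V)>0$.

The group $\Diff(M)$ is Jordan by Theorem~\ref{theorem:known}(iii). Indeed, if
$M$ has real dimension $4$, then $V\cong\PP^1$, and the homotopy sequence of $f$
gives $\bb_1(M)\leq1$. So either $\chit(M)>0$ or $\bb_2(M)=0$.

Let $(a,b)$ be a Heisenberg pair in $\Aut(X)$. By Lemma~\ref{lemma:orbit}, after
passing to bounded powers we may assume that $a$ and $b$ fix a point $y\in V$.
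By Lemma~\ref{lemma:det} the element $c^2$ acts trivially on $T_yV$, and hence on
$V$. Replacing $a$ by $a^2$, we may assume that $c$ acts trivially on $V$.
A power of $c$ that is trivial on $f^{-1}(y)$ is then trivial on the tangent
space to $X$ at a point of this fiber, so it is the identity. Therefore $(a,b)$
restricts to a Heisenberg pair of the same level in $\Diff(M)$. This level is
bounded, and Lemma~\ref{lemma:criterion} completes the proof.
\end{proof}

\section{Threefolds without divisors}
\label{section:no-divisors}

In this section $X$ is a compact complex threefold with $\bb_1(X)=0$ that
contains no divisors. We put $B=B(X)$ and keep the notation
of~\S\ref{section:Borel}. We begin by describing the fixed loci.

\begin{lemma}\label{lemma:fixed}
Let $(a,b)$ be a Heisenberg pair in $\Aut(X)$ of level $n>(48B^3)^2$, and put
$G=\gen{a,b}$. Then $X^z$ is a (possibly empty) disjoint union of at most $B$
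elliptic curves. No subgroup of order $p$ in $G$ other than $\gen z$ has fixed
points.
\end{lemma}
\begin{proof}
If a point $x$ has an orbit of length $i$, then $a^i$ and $b^i$ act on $T_xX$,
and Lemma~\ref{lemma:det} gives $n\leq3i^2$. Thus all orbits of $G$ have length
greater than $8B^3$.

Let $g\in G$ be an element of order $p$ with $X^g\neq\varnothing$. All
commutators $[h,g]$ lie in $\gen z$, so the centralizer of $g$ has index $1$ or
$p$. Suppose that $g\notin\gen z$. Then $H=\gen{g,z}\cong(\ZZ/p)^2$ is normal in
$G$. A faithful two-dimensional representation of $H$ contains a reflection.
Since $X$ has no divisors, it follows that $X^H$ contains no curves.
By Theorem~\ref{theorem:topology}(iii) the $G$-invariant set $X^H$ has at most
$B$ points. Hence
\begin{equation}\label{eq:disjoint}
X^g\cap X^z=\varnothing\quad\text{if } g\notin\gen z.
\end{equation}

We claim that the centralizer of $g$ has index at most $8B$. Indeed, let $g$ be
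non-central. The locus $\Sigma$ where $H$ does not act freely is the disjoint
union of the fixed loci of its subgroups $H'$ of order $p$. At least $p$ of these
loci are non-empty, because all elements $gz^j$ are conjugate. The Borel
construction of $X^{H'}$ is homotopy equivalent to $BH'\times(X^{H'}/H)$, so each
non-empty locus contributes to $H^7_H(\Sigma,\FF_p)$. Since $H$ acts freely
outside $\Sigma$, the groups $H_H^i(X,\Sigma;\FF_p)$ vanish for $i>6$. Therefore
\[
p\leq\dim H^7_H(\Sigma,\FF_p)=\dim H^7_H(X,\FF_p)\leq8B,
\]
where the last inequality follows from the spectral sequence and the equality
$\dim H^i(H,\FF_p)=i+1$. This proves the claim.

Now let $g$ be any element of order $p$, and let $Z$ be a component of $X^g$.
There are at most $B$ components, so the stabilizer of $Z$ has index at most
$8B^2$ in $G$. Also $|\chit(Z)|\leq B$. If $\chit(Z)\neq0$, then
Lemma~\ref{lemma:orbit} produces an orbit of length at most $8B^3$, which is
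impossible. So $Z$ is an elliptic curve, and a subgroup of index $i\leq48B^2$
acts on it by translations. Then $c^{i^2}$ acts trivially on $Z$, and so does its
power $z$. Thus $X^g\subset X^z$, and it remains to use~\eqref{eq:disjoint}.
\end{proof}

Next we treat the case when fixed curves are present.

\begin{lemma}\label{lemma:non-free}
Let $(a,b)$ be a split pair of level $n>1$ in $\oAut(X)$. Suppose that $F=X^z$ is
a non-empty union of elliptic curves, on each of which $a$ and $b$ act by
translations. Suppose also that $\gen z$ is the only subgroup of order $p$ in
$\gen{a,b}$ with fixed points. Then $n\leq t^3$.
\end{lemma}
\begin{proof}
The element $c$ acts trivially on $F$, the group $\gen b$ acts freely on $X$, and
$A=\gen b\times\gen c$ acts freely outside $F$. Let $Y$ be the quotient by $A$ of
the complement to an invariant open tubular neighborhood of $F$. It is a compact
oriented six-manifold with boundary. By excision, Poincar\'e--Lefschetz duality,
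and the fact that $F$ has real codimension $4$, we have
\[
H^4_A(X,F)\cong H^4(Y,\partial Y)\cong H_2(Y)\cong H_2^A(X).
\]
Denote by $\rho\colon H^4_A(X,F)\to H_2(A)\cong\ZZ/n$ the resulting homomorphism.

The Borel construction of $F$ is homotopy equivalent to
$(F/\gen b)\times B\gen c$. The restriction of $v$ to it is pulled back from a
torsion class in $H^2(F/\gen b)$, and thus is zero. So $v$ lifts to a class
$\tilde v\in H^2_A(X,F)$. The class $e\tilde v\in H^4_A(X,F)$ is annihilated by
$n$, and maps to $ev$ in $H^4_A(X)$.

Let $x_b,x_c\in H^1(A,\ZZ/n)$ be the homomorphisms with $x_b(b)=x_c(c)=1$ and
$x_b(c)=x_c(b)=0$. Choose a component $F'$ of $F/\gen b$. The class $x_b$ induces
a surjection $\pi_1(F')\to\ZZ/n$. Hence there is $\xi\in H^1(F')$ such that
$\langle x_b\xi,[F']\rangle$ is a unit of $\ZZ/n$. Extend $\xi$ by zero to the
other components, and put
\[
\sigma=\delta(e\xi)\in H^4_A(X,F),
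\]
where $\delta$ is the coboundary map. Then $n\sigma=0$, and $\sigma$ maps to zero
in $H^4_A(X)$. The component $Y'$ of $\partial Y$ that corresponds to $F'$ is a
bundle over $F'$ whose fiber is the lens space $S^3/\gen c$. Therefore
\[
\langle x_bx_c,\rho(\sigma)\rangle
=\pm\langle x_bx_ce\xi,[Y']\rangle
=\pm\langle x_b\xi,[F']\rangle\cdot\langle x_ce,[S^3/\gen c]\rangle.
\]
Both factors are units, because $x_ce$ generates $H^3(S^3/\gen c,\ZZ/n)$. Thus
$\rho(\sigma)$ generates $H_2(A)$.

Choose $k$ such that $\rho(e\tilde v-k\sigma)=0$. The class $e\tilde v-k\sigma$
is torsion, so by Lemma~\ref{lemma:Borel}(ii) it is annihilated by $t^2$. Hence
$t^2ev$ maps to zero in $H^4_A(X)$, and $n$ divides $t^3$ by
Corollary~\ref{corollary:ev}.
\end{proof}

Now we turn to free actions.

\begin{lemma}\label{lemma:free-estimates}
Let $G\subset\oAut(X)$ be a finite $p$-group that acts freely, and let $(a,b)$ be
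a Heisenberg pair of level $n$ in $G$. Then the following assertions hold.
\begin{enumerate}
\item The group $\gen b\cap\gen c$ has order at most $2t^3$.
\item If the pair is split, then $n^2\leq2t^3|b|$.
\item If the pair is split and $n>t^3$, then every central element $g\in G$ with
$\gen g\cap\gen{b,c}=\{1\}$ has order at most $t^3$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a subgroup $A\subset G$, let $\mu\in H_6(A)$ be the image of the fundamental
class of $X/A$. Define
\[
\varphi\colon H^4(A)\longrightarrow H_2(A),\qquad\varphi(q)=q\cap\mu.
\]
This map factors through $H^4(X/A)\cong H_2(X/A)$. By
Lemma~\ref{lemma:Borel}(ii), if $\varphi(q)=0$, then $t^2q$ maps to zero in
$H^4_A(X)$. Put $M=|b|$.

To prove~(i), take $A=\gen b$. Then $H_2(A)=0$, so $t^2H^4(A)$ maps to zero.
Let $c^k$ generate $\gen b\cap\gen c$, and write $c^k=b^{r-1}$. The element
$h=a^k$ conjugates $b$ to $b^r$, so it acts on $H^4(A)\cong\ZZ/M$ as
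multiplication by $r^2$. Lemma~\ref{lemma:Borel}(i) gives
$t^3(r^2-1)\equiv0\pmod M$. Since $h$ commutes with $b^{r-1}$, we also have
$(r-1)^2\equiv0\pmod M$. Hence $2t^3(r-1)\equiv0\pmod M$, which gives~(i).

Now let the pair be split, and take $A=\gen b\times\gen c$. If
$k\varphi(ev)=0$, then $n$ divides $t^3k$ by Corollary~\ref{corollary:ev}. Thus
\begin{equation}\label{eq:order}
|\varphi(ev)|\geq n/t^3.
\end{equation}
The element $a$ preserves $\mu$ and acts trivially on $H_2(A)$. So $\varphi$
vanishes on
\[
a^*(ew)-ew=w^2\quad\text{and}\quad a^*(e^2)-e^2=2ew+w^2.
\]
Hence $2(M/n)\varphi(ev)=\varphi(2ew)=0$. Together with~\eqref{eq:order} this
gives~(ii).

In the situation of~(iii), the cover $X\to X/A$ is the pull-back of the cover
$X/\gen g\to X/(A\times\gen g)$ under a map of degree $|g|$. So $\mu$ is
divisible by $|g|$, and so is $\varphi(ev)\in\ZZ/n$. Since $|g|$ is a power of
$p$, the order of $\varphi(ev)$ is at most $\max(1,n/|g|)$. Together
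with~\eqref{eq:order} this gives~(iii).
\end{proof}

\begin{lemma}\label{lemma:free}
Let $(a,b)$ be a Heisenberg pair of level $n$ in $\oAut(X)$ such that
$G=\gen{a,b}$ acts freely. Then $n\leq8t^{15}$.
\end{lemma}
\begin{proof}
Put $s=2t^3$, and suppose that $n>8t^{15}=s^3t^6$. Choose the generators $a$ and
$b$ so that $G/\gen c$ is the direct product of the cyclic groups generated by
their images.

Write $|b|=kn$. We claim that $k^2\geq n/s$. This is clear if $k\geq n$, so let
$k<n$. The abelian group $\gen{b^k,c}$ has exponent $n$. Hence $\gen c$ is a
direct factor of it, with a complement generated by an element $b'=b^kc^j$. The
pair $(a,b')$ is split and has level $n/k$, while $|b'|\leq n$. By
Lemma~\ref{lemma:free-estimates}(ii) we have $(n/k)^2\leq sn$, as claimed. The
same argument applies to $a$. Thus the central elements $a^n$ and $b^n$ have
order at least $\sqrt{n/s}$.

Let $K$ be the larger of the groups $\gen a\cap\gen c$ and $\gen b\cap\gen c$.
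By Lemma~\ref{lemma:free-estimates}(i) it has order at most $s$. By the choice of
generators, the quotient $\gen{a^n,b^n,c}/K$ is the direct product of the three
cyclic groups generated by the images of $a^n$, $b^n$, and $c$. Each of them has
order at least $\sqrt{n/s^3}>t^3$. Every quotient of a finite abelian group is
isomorphic to a subgroup of it. So the center of $G$ contains a subgroup
$Z\cong(\ZZ/m)^3$ with $m>t^3$.

By Lemma~\ref{lemma:split} the group $G$ contains a split pair of level at least
$n/2>t^3$. The corresponding abelian group $A$ is generated by two elements, so
some element of order $p$ in $Z$ does not lie in $A$. This element is a power of
an element $g\in Z$ of order $m$. Then $\gen g\cap A=\{1\}$, contrary to
Lemma~\ref{lemma:free-estimates}(iii).
\end{proof}

Putting these lemmas together, we finish the proof of
Theorem~\ref{theorem:threefold}.

\begin{corollary}\label{corollary:no-divisors}
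Let $X$ be a compact complex threefold with $\bb_1(X)=0$ that contains no
divisors. Then $\Aut(X)$ is Jordan.
\end{corollary}
\begin{proof}
By Lemma~\ref{lemma:criterion} we have to bound the level $n$ of a Heisenberg
pair $(a,b)$ in $\oAut(X)$. We may assume that Lemma~\ref{lemma:fixed} applies.
If $X^z$ is empty, then $\gen{a,b}$ acts freely, and we use
Lemma~\ref{lemma:free}. Otherwise we replace $a$ and $b$ by bounded powers that
preserve each component of $X^z$ and act on it by translations. Then we pass to a
split pair by Lemma~\ref{lemma:split}. These steps divide the level by a bounded
number, and do not change $\gen z$ unless the level becomes $1$. The new level is
at most $t^3$ by Lemma~\ref{lemma:non-free}.
\end{proof}

\begin{remark}
By Theorems~\ref{theorem:Chern} and~\ref{theorem:threefold} and
Corollary~\ref{corollary:invariant}, a threefold with non-Jordan automorphism
group would have positive first Betti number, vanishing higher Chern numbers, and
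no non-empty proper invariant analytic subsets. We do not know whether such a
threefold exists.
\end{remark}

\end{document}
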